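\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\IN{\mathbb N}\def\IZ{\mathbb Z}\def\IQ{\mathbb Q}
\def\IR{\mathbb R}\def\IC{\mathbb C}\def\IU{\mathbb U}
\def\IA{\mathbb{IA}}\def\cIA{\mathcal{IA}}\def\TC{\mathrm{TC}^0}
\def\ma{\mathcal}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\par\vspace{0.5cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.1cm}\noindent}
\newcommand{\pf}{\par\vspace{0.1cm}\noindent{\bf Proof:}\par\nopagebreak\vspace{0.1cm}\noindent}
\newcommand{\qed}{\hfill$\blacksquare$\par}
\newcommand{\gap}{\par\vspace{0.4cm}}

\begin{document}

\begin{center}
{\bf\Large Exponentiation, Undecidability, and\\[1mm] Integrated Algebraic Numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}[t]{11cm}\scriptsize{\bf Abstract.}
Kaiser has introduced two countable number systems containing the periods: the field of integrated algebraic numbers and the ring of exponential integrated algebraic numbers. He conjectured that the Euler constant separates them. We prove that they coincide. In particular, every finite volume of a set definable without parameters in the real exponential field with restricted sine is an integrated algebraic number. We also show that equality of these numbers is undecidable, however they are presented. So no analogue of the Kontsevich--Zagier conjecture holds for them. Moreover, every expansion of the real field closed under integration has an undecidable theory. Finally, up to polynomial padding, the digits of integrated algebraic numbers have exactly the complexity of uniform threshold circuits of constant depth.
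\end{minipage}
\end{center}

\section*{Introduction and Main Results}

A real {\bf period} is the value of an absolutely convergent integral whose integrand is semialgebraic over $\IQ$. Two themes of Kontsevich and Zagier [14] concern us here. One is to enlarge the ring of periods in a natural way until it contains the classical constants. The other is to decide whether two given numbers are equal. For periods they conjecture that all identities follow from additivity, change of variables and the formula of Stokes.

Kaiser [13] has proposed two enlargements. The system $\cIA=(\cIA_n)$ of {\bf integrated algebraic power series} is generated from the real power series algebraic over $\IQ[X]$ by ring operations, reciprocals, rational polynomial substitutions, antiderivatives, and re-expansion at rational points of the domain of convergence. Their coefficients are the {\bf integrated algebraic numbers}. They form a real closed field $\IA$ which contains the periods.

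Let $\IR_{\cIA}$ be the real field expanded by the restrictions to $[-1,1]^n$ of those series in $\cIA_n$ that converge near this cube. Let $\IR_{\cIA,\exp}$ be its expansion by the global exponential function. Unless stated otherwise, {\bf definable} means definable without parameters in $\IR_{\cIA,\exp}$. The integrals of integrable definable functions form the ring $\IA_{\exp}$ of {\bf exponential integrated algebraic numbers}. It contains the Euler constant $\gamma$ and the real exponential periods in the sense of Commelin, Habegger and Huber [5]. Kaiser conjectured that $\gamma\notin\IA$ [13, Comment 5.11]. We show that global exponentiation produces no new integral at all.

\st{Theorem A}
{\it (1) We have $\IA_{\exp}=\IA$.

\noindent (2) Let $f:\IR^m\times\IR^n\to\IR$ be definable. Suppose that on some open set the integral $F(x)=\int f(x,y)\,dy$ converges absolutely and is real analytic. Then the Taylor series of $F$ at every point of this set with coordinates in $\IA$ belongs to $\cIA_m$.}

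\gap
Thus $\IA_{\exp}$ is a real closed field. It contains, for example, the real and imaginary parts of all zeros of the Riemann zeta function. The price of this richness is that the second theme has a negative answer.

\st{Theorem B}
{\it (1) A set $A\subset\IN_0$ is recursively enumerable if and only if there is a series $\sum c_nX^n\in\cIA_1$ with $A=\{n\mid c_n\neq0\}$.

\noindent (2) There is no enumeration of $\IA$ for which addition and multiplication are computable and equality is decidable.

\noindent (3) Let $\mathfrak R$ be an expansion of the real field. Suppose that $\int_0^1f(x,t)\,dt$ is $\emptyset$-definable in $\mathfrak R$ whenever $U$ is a rational box and $f:U\times[0,1]\to\IR$ is continuous and $\emptyset$-definable in $\mathfrak R$. Then the theory of $\mathfrak R$ is undecidable, already in a finite sublanguage.}

\gap
If $A$ is the halting set, the true identities $c_n=0$ in (1) are not recursively enumerable. Hence no recursively enumerable system of valid rules yields all of them. On the other hand, approximation is very cheap. We write $\TC$ for what can be computed by DLOGTIME-uniform threshold circuits of constant depth and polynomial size. This is a subclass of logarithmic space and of polynomial time.

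\st{Theorem C}
{\it (1) For each $\xi\in\IA$, an approximation with error at most $2^{-p}$ can be computed in $\TC$ from $p$ in unary.

\noindent (2) A set $A\subset\IN$, written in unary, is in $\TC$ if and only if $\sum_{n\in A}4^{-n^k}\in\IA$ for some $k\in\IN$.

\noindent (3) If $A\subset\IN_0^k$, written in binary, is in $\TC$, then $\sum_{\nu\in A}X^\nu\in\cIA_k$.}

\gap
By (3), the constants of Liouville, Champernowne and Thue--Morse belong to $\IA$. By (1) and Theorem A, every finite volume of a $\emptyset$-definable set of the real exponential field is computable in polynomial time. No transcendence conjecture is involved.

We compare this with earlier work. Kaiser [13, Corollary 4.9] showed that integrals of functions $\emptyset$-definable in $\IR_{\cIA}$ lie in $\IA$. His proof integrates one variable at a time and stays among polynomials in such functions and their logarithms. This description fails once $\exp$ is present. In [5] exponential periods are expressed as volumes in the real exponential field with restricted sine; Theorem A covers all volumes of $\emptyset$-definable sets there. The complexity of periods was studied in [24], [22] and [15], and $\TC$ bounds for algebraic numbers are given in [12] and [1]. The classical undecidability results of Richardson [20] use the unrestricted sine, whereas Theorem B takes place in an o-minimal structure. Its closest predecessor is by Buser and Scarpellini [4]. They realize recursively enumerable sets as Fourier supports in a class of functions generated with the help of differential equations. Theorem B(1) follows the same idea of encoding Diophantine equations in coefficients, and shows that antiderivatives suffice.

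The proofs start from Kronecker's identity for elliptic functions, which puts the generating series of the graph of multiplication into $\cIA$. Hadamard products give the Boolean operations. A convexity argument, in the spirit of Behrend [3], gives counting quantifiers. We can then run numerical algorithms on the coefficients of integrated algebraic series. For Theorem A the algorithm is the trapezoidal rule after a flat substitution, as in [11]. It requires a numerically stable form of the integrand, which we obtain from a preparation theorem. Here we use the logarithmic scales of Lion and Rolin [16] (see also [18]), the valuation theoretic method of [7] and [8], and asymptotic integration as in Rosenlicht [21]. The resulting charts are related to the mild parametrizations of Pila [19] and Van Hille [23].

Section 1 develops the arithmetic of coefficients. Section 2 proves Theorems B and C. Section 3 treats stable evaluation and Section 4 the preparation theorem. Theorem A is proved in Section 5.

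\section*{Notations}

We write $\IN=\{1,2,\ldots\}$ and $\IN_0=\IN\cup\{0\}$. For $\nu\in\IN_0^k$ let $|\nu|=\sum\nu_i$ and $\sz\nu=2+|\nu|$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise. The letter $C$ denotes a positive integer which may change from line to line. We put $E(x)=\exp(-1/x)$ for $x>0$. A {\bf restricted function} is a series in some $\cIA_k$ converging near $[-1,1]^k$, viewed as a function on this cube. For o-minimality see [6].

We use the following results of [13].
\begin{itemize}
\item[(K1)] $\cIA$ is the smallest convergent Analysis system (Corollary 2.12). Such a system is a sequence of rings $\ma S_n=\ma S_{n+1}\cap\IR\{X_1,\ldots,X_n\}$ of convergent series for which $\Bbbk=\ma S_0$ is a field and $\Bbbk[X]\subset\ma S_n\subset\Bbbk\{X\}$. It is closed under permuting variables, setting a variable to zero, reciprocals of units, derivatives, antiderivatives, real and imaginary parts of complexifications, and translations by points of $\Bbbk^n$ in the domain of convergence.
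\item[(K2)] $\cIA$ is closed under composition and compositional inversion, and contains the exponential and logarithmic series. The field $\IA$ is real closed and contains $\pi$ (1.15, 1.16, 1.22, 1.24, 3.13).
\item[(K3)] $\IR_{\cIA}$ and $\IR_{\cIA,\exp}$ are o-minimal. They have quantifier elimination and universal axiomatizations once the rational powers, respectively $\log$, are named. The field $\IA$ is an elementary substructure of both (3.2--3.6, 3.14, 3.16).
\item[(K4)] A function $f(x,y)$ which is $\emptyset$-definable in $\IR_{\cIA}$, with $y$ a single variable, has the form
$$a\,|y-\theta|^q\,\Phi\big(c_1|y-\theta|^{q_1},\ldots,c_k|y-\theta|^{q_k}\big)$$
on each cell with infinite fibres of a suitable cell decomposition. Here $a,\theta,c_i$ are functions of $x$ which are $\emptyset$-definable in $\IR_{\cIA}$, the exponents are rational, and $\Phi$ is a positive restricted function whose arguments lie in $[-1,1]$ (Theorem 3.11).
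\end{itemize}

\section{Power Series and Arithmetic}

\subsection{The Graph of Multiplication}

\st{1.1 Definition}
A holomorphic function on a connected open set $U\subset\IC^n$ is {\bf integrated algebraic} if its Taylor series at some point of $U\cap\IA(i)^n$ lies in $\cIA_n+i\,\cIA_n$.

\st{1.2 Lemma}
{\it (1) The condition then holds at every point of $U\cap\IA(i)^n$.

\noindent (2) Integrated algebraic functions are closed under field operations, differentiation, composition and local inversion.

\noindent (3) If $f$ is integrated algebraic near $\{a\}\times[0,1]$, then $\int_0^1f(z,t)\,dt$ is integrated algebraic near $a$.}

\pf
By (K1) the condition at a point says that the real and imaginary parts, expanded in $2n$ real variables, lie in $\cIA_{2n}$. Along a compact path these expansions converge on boxes of a fixed size. So finitely many translations prove (1). Now (2) follows from (K1) and (K2). For (3) we may move $a$ into $\IQ(i)^n$. Subdivide $[0,1]$ into short rational intervals and integrate the Taylor series on each of them.
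\qed

\gap
In particular we may integrate over rational polygons and circles.

\st{1.3 Proposition}
{\it The series $\sum_{a,b\geq0}X^aY^bZ^{ab}$ belongs to $\cIA_3$.}

\pf
Locally in $(g_2,g_3)$, a basis of the period lattice of $y^2=4x^3-g_2x-g_3$ is obtained by integrating $dx/y$ over two fixed closed rational polygons. By local inversion, the invariants $g_2(\tau),g_3(\tau)$ of $\IZ+\tau\IZ$ are integrated algebraic. Near $z=0$ the function $t=\wp(z;\tau)^{-1/2}=z+\ldots$ is obtained by inverting
$$z=\int_0^t\Big(1-\frac{g_2}{4}w^4-\frac{g_3}{4}w^6\Big)^{-1/2}dw.$$
Hence $\wp-z^{-2}$ is integrated algebraic in $(z,\tau)$. So is the Weierstra\ss{} function $\sigma$, because $(\log(\sigma/z))''=z^{-2}-\wp$. The formula $\sigma(2z)=\sigma(z)^4(\log\sigma)'''(z)$, whose right side is polynomial in $\sigma$ and its derivatives, extends $\sigma$ to all $z$.

Put $\eta=2\sigma'(1/2)/\sigma(1/2)$ and $(x,y,q)=(e^{2\pi iu},e^{2\pi iv},e^{2\pi i\tau})$. Kronecker's identity (see [25, \S3]) states that
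$$-\frac{e^{-\eta uv}}{2\pi i}\,\frac{\sigma(u+v)}{\sigma(u)\sigma(v)}
=\sum_{a,b\geq0}x^ay^bq^{ab}-\sum_{a,b\geq1}x^{-a}y^{-b}q^{ab}$$
for $|q|<|x|,|y|<1$. The right side is therefore integrated algebraic in $(x,y,q)$. Its Cauchy integral over the torus $|x|=|y|=1/2$, $|q|=1/4$ is the first sum.
\qed

\subsection{Admissible Arrays}

\st{1.4 Definition}
An {\bf array} is a function $a:\IN_0^k\to\IR$. It is {\bf admissible} if $\sum a(\nu)X^\nu\in\cIA_k$. A relation is admissible if its indicator function is.

\st{1.5 Lemma}
{\it (1) Admissible arrays are closed under permuting arguments, adding dummy arguments, $\IA$-linear combinations and pointwise products.

\noindent (2) Let $a(\nu,m)$ be admissible, where $m$ is a tuple. If $|a(\nu,m)|\leq C^{\sz\nu}2^{-\varepsilon|m|}$ for some $\varepsilon>0$, then $\sum_ma(\nu,m)$ is admissible. This applies in particular if $a(\nu,m)=0$ for $|m|>C\sz\nu$.

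\noindent (3) The arrays $c^m$ (for $c\in\IA$), $m$, $\binom jm$ and $(-1)^{m-1}/m$ (with value $0$ at $m=0$) are admissible. For a polynomial $p$ with coefficients in $\IN_0$, the relations $p(\nu)=w$ and $p(\nu)\leq w$ are admissible.}

\pf
(1): A dummy argument multiplies the series by a geometric series. The pointwise product corresponds to the Hadamard product
$$\frac1{(2\pi i)^k}\oint f(w)\,g(X_1/w_1,\ldots,X_k/w_k)\,\frac{dw_1\cdots dw_k}{w_1\cdots w_k}$$
over a small rational torus.

(2): Under the stated bound we may translate the variables belonging to $m$ to $1$ and evaluate there. The special case follows since the coefficients of a convergent series grow at most exponentially.

(3): The listed arrays have rational or logarithmic generating series. The relations $x=c$, $x=y$, $x\leq y$ and $x+y=z$ have rational ones, and $xy=z$ is admissible by Proposition 1.3. For general $p$, distinguish cases according to which $\nu_i$ vanish, and delete the vanishing monomials. All intermediate results in the evaluation of $p$ are then at most $w$. Introduce them as new arguments and sum over them using (2).
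\qed

\gap
By (2) we may identify arguments. More generally, we may substitute for an argument any function which has admissible graph and is $O(\sz\nu)$.

\subsection{Counting Quantifiers}

A {\bf counting formula} is built from $x\leq y$, $x+y=z$ and $xy=z$ by Boolean connectives, bounded quantifiers $\exists i\leq z$, and counting quantifiers $\#\{i\leq z\mid\varphi\}=m$. Variables range over $\IN_0$. Its {\bf depth} is the maximal number of nested quantifiers.

For $d\geq2$ we say that an array or relation $a(z)$ has {\bf order} $d$ if $a(z)\,[w\geq c\sz z^d]$ is admissible in $(z,w)$ for some $c\in\IN$. This persists when $c$ or $d$ is increased. It is preserved by sums, products, dummy arguments and identification of arguments.

\st{1.6 Proposition}
{\it A relation defined by a counting formula of depth $r$ has order $r+2$, regardless of the number of variables.}

\pf
Let $R(z,i)$ have order $d$ and put $n(z)=\#\{i\leq z_1\mid R(z,i)\}$. It suffices to show that the relation $n(z)=m$ has order $d+1$, since existence means $n(z)\neq0$.

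By Lemma 1.5(2) the array $n(z)\,[w\geq c\sz z^d]$ is admissible for some $c$. The polynomial $P(z)=c\sz z^d+\sum z_h^2$ is strictly convex on the nonnegative orthant, and $n(z)\,[w=P(z)]$ is admissible. Consider
$$\Pi=\prod_z\big(1+YX^zW^{P(z)}\big)^{n(z)}.$$
For $j\geq1$ the coefficient of $Y^jX^{z'}W^{w'}$ in $\log\Pi$ is
$$\frac{(-1)^{j-1}}j\sum_{z,w}n(z)\,[w=P(z)]\,[z'=jz]\,[w'=jw].$$
This is admissible by Lemma 1.5. So the coefficient array $\pi(j,z',w')$ of $\Pi$ is admissible.

If $j$ points have mean $z$ and their values under $P$ have mean $P(z)$, then by strict convexity they all equal $z$. Thus $\pi(j,jz,jP(z))=\binom{n(z)}j$. Since $n(z)\leq z_1+1$, binomial inversion gives
$$[n(z)=m]=\sum_{j,z',w'}[j\leq z_1+1]\,[z'=jz]\,[w'=jP(z)]\,(-1)^{j+m}\binom jm\pi(j,z',w').$$
In each nonzero term the summation indices are $O(\sz z^{d+1})$. After multiplication by $[w\geq C\sz{z,m}^{d+1}]$ they are bounded by $w$, and Lemma 1.5(2) applies.
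\qed

\section{Threshold Circuits and Undecidability}

\subsection{The Complexity of Integrated Algebraic Numbers}

We need three standard facts.
\begin{itemize}
\item[(T1)] Functions in $\TC$ are closed under composition. They include division, iterated addition and iterated multiplication of binary integers, and iterated multiplication of densely written integer polynomials in a fixed number of variables [10].
\item[(T2)] A language in $\TC$ is defined by a first-order sentence with majority quantifiers. Its variables range over the positions of the input word. Its predicates are the input letters, the order, and the relation $\mathrm{BIT}(x,i)$, which says that bit $i$ of $x$ is $1$ [2].
\item[(T3)] The relations $y=2^x$ and $\mathrm{BIT}$ are defined by formulas with bounded quantifiers (Bennett; see [9, Section V.3]).
\end{itemize}
A majority quantifier is expressible by a counting quantifier and bounded quantifiers.

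\st{2.1 Proposition}
{\it Let $\sum a_\alpha X^\alpha\in\cIA_n$. A dyadic number within $2^{-p}$ of $a_\alpha$ can be computed in $\TC$ from $\alpha$ and $p$ in unary. A restricted function can be evaluated in $\TC$ at dyadic points to precision $2^{-p}$.}

\pf
Let $\ma T_n$ be the set of convergent series with the first property. By (K1) it suffices to see that $\ma T$ is a convergent Analysis system. By (T1), $\ma T_0$ is a field. The coefficients of sums, products, derivatives, antiderivatives and complexifications are given by the usual finite formulas. If $f(0)=1$, the coefficient of $X^\alpha$ in $1/f$ is that in $\sum_{j\leq|\alpha|}(1-f)^j$, and $f$ may be truncated at degree $|\alpha|$. The translate by a point $b\in\ma T_0^n$ of the open domain of convergence has coefficients $\sum_\beta\binom\beta\alpha a_\beta b^{\beta-\alpha}$. By Cauchy's estimates, the terms with $|\beta|>C(|\alpha|+p+1)$ contribute less than $2^{-p-1}$.

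In all these cases it is enough to know the data to a number of digits polynomial in $|\alpha|+p$, since $|a_\beta|\leq C^{\sz\beta}$. So (T1) applies. The remaining axioms are clear. For the second assertion, truncate the series at degree $C(p+1)$.
\qed

\gap
The case $n=0$ is Theorem C(1). The next two results are parts (2) and (3).

\st{2.2 Theorem}
{\it A set $A\subset\IN$, written in unary, is in $\TC$ if and only if $\xi=\sum_{n\in A}4^{-n^k}\in\IA$ for some $k\in\IN$. This holds for every set defined by a counting formula.}

\pf
If $A$ is in $\TC$, it is defined by a counting formula by (T2) and (T3). Any set so defined has some order $d$. For $k=d+1$ we have $n^k\geq c\sz n^d$ for almost all $n$. Hence $\sum_n[n\in A]\,[w=n^k]$ is admissible in $w$. Evaluating its series at $1/4$ gives $\xi\in\IA$.

Conversely, $4^{n^k}\xi$ lies modulo $4$ in $[1,4/3]$ if $n\in A$, and in $[0,1/3]$ otherwise. If $\xi\in\IA$, Proposition 2.1 distinguishes these cases in $\TC$.
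\qed

\st{2.3 Theorem}
{\it Every relation $A\subset\IN_0^k$ which is in $\TC$ for binary input is admissible.}

\pf
Fix a sentence as in (T2) for $A$, with the $k$ numbers padded by zeros to any common length. Let $D\in\IN$. For $\nu\in\IN_0^k$ let $B=2^b$ be the unique power of two with
$$\sz\nu\leq B^D<2^D\sz\nu.$$
Write $\nu_j=\sum_{h<D}z_{jh}B^h$ with $0\leq z_{jh}<B$. Let $z$ be the tuple consisting of $B$, the digits $z_{jh}$, and the numbers $b_h=hb$ for $h\leq D$.

Bit $i$ of $\nu_j$ is $1$ if and only if
$$\bigvee_{h<D}\exists i'\leq b_1\ \big(b_h+i'=i\wedge\mathrm{BIT}(z_{jh},i')\big).$$
Insert this into the sentence and let its variables range below $b_D$. We obtain a counting formula $\varphi(z)$ expressing that $B=2^{b_1}$ and $\nu\in A$. Its depth does not depend on $D$. By Proposition 1.6 it has an order $d$ independent of $D$.

Now choose $D=d$. Then $\sz z^d=O(B^d)=O(\sz\nu)$. Multiply the admissible array $[\varphi(z)]\,[w\geq c\sz z^d]$ by $[w=C\sz\nu]$ for a large $C$, and by the indicators of the polynomial conditions above which tie $z$ to $\nu$. These are admissible by Lemma 1.5. Summing over $z$ and $w$ gives $[\nu\in A]$.
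\qed

\subsection{Undecidability}

\st{2.4 Proof of Theorem B}
(1): Supports are recursively enumerable by Proposition 2.1. Conversely let $A$ be recursively enumerable. By the theorem of Davis, Putnam, Robinson and Matiyasevich [17], $A$ is the projection of the solution set in $\IN_0\times\IN_0^k$ of a finite system $\Sigma(n,m)$ of equations. We may take these of the forms $x=1$, $x=y$, $x+y=z$ and $xy=z$, each in distinct variables. The series $G(X,Y)=\sum_{\Sigma(n,m)}X^nY^m$ is a Hadamard product of the series of these equations, so it lies in $\cIA_{k+1}$. For small rational $\varepsilon>0$ let $f(X)=G(X,\varepsilon,\ldots,\varepsilon)$. Its coefficient at $X^n$ is $\sum_{m:\Sigma(n,m)}\varepsilon^{|m|}$, which is nonzero exactly for $n\in A$.

\vspace{0.2cm}
(2): Suppose that $\alpha_0,\alpha_1,\ldots$ is such an enumeration. The order is then decidable, by searching for a square root of $\alpha$ or $-\alpha$. So there is a strictly increasing computable $g$ such that
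$$|\alpha_e-p\,4^{-n}|\notin\ ]0,4^{-g(n)}]\qquad\text{for all }e\leq n\text{ and }p\in\IZ.$$
Put $g_*(n)=g(2^n)+1$, and let $h(a)$ be the $a$-th iterate of $g_*$ evaluated at $a$. Since $h$ is computable, there is a formula $\varphi$ with bounded quantifiers such that $h(a)=b$ if and only if $\exists c\,\varphi(a,b,c)$. Let $H(a)$ be the least $m\geq a$ with
$$\forall a'\leq a\ \exists b,c\leq m\ \varphi(a',b,c).$$
The range $\{n_0<n_1<\ldots\}$ of $H$ is defined by a formula with bounded quantifiers. As $H$ is nondecreasing, $n_a\geq H(a)\geq h(a)$. By the choice of $h$ this forces $n_{a+1}>g_*(n_a)$ for infinitely many $a$.

By Theorem 2.2 we have $\sum_a4^{-n_a^k}=\alpha_e$ for some $k$ and $e$. For large $a$ as above, the tail after the term $4^{-n_a^k}$ is positive and less than $4^{-g(n_a^k)}$. This is a contradiction.

\vspace{0.2cm}
(3): Consider the holomorphic functions which are $\emptyset$-definable in $\mathfrak R$ near each point of their domain. They include the rational polynomials. They are closed under the operations of Lemma 1.2(2,3) and under filling in removable singularities. Hence they include $\log$, $\exp$ and the constant $\pi$. Only these operations are used to construct the series of Proposition 1.3 and Hadamard products. So for small $\varepsilon$ the function $f$ from (1) is $\emptyset$-definable in $\mathfrak R$ near $0$. A sentence expressing $f^{(n)}(0)\neq0$ can be computed from $n$ and a fixed defining formula. Take $A$ undecidable.
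\qed

\section{Stable Evaluation}

\subsection{Stable Algebras}

\st{3.1 Definition}
A {\bf gauge} on a set $X$ is a function $S:X\to[2,\infty[$. Consider an $\IA$-algebra of functions on $X$, each bounded in absolute value by a power of $S$. We call it {\bf $S$-stable} if with $g,g_1,\ldots,g_k$ it contains
\begin{itemize}
\item[(a)] $\Phi(g_1,\ldots,g_k)$, if $\Phi$ is a restricted function and all $|g_i|\leq1$,
\item[(b)] $\log g$, if $g\geq S^{-C}$ for some $C$,
\item[(c)] $\exp g$, if $g\leq C\log S$ for some $C$,
\item[(d)] $E(g)$, if $g>0$.
\end{itemize}
The smallest $S$-stable algebra containing a family $c$ of functions is denoted by $\ma R_S(c)$.

\gap
By (b) and (c) we may invert $g$ if $g\geq S^{-C}$. If $\psi:X'\to X$ is a map and $S'$ is a gauge with $S\circ\psi\leq S'^C$, then composition with $\psi$ maps $\ma R_S(c)$ into $\ma R_{S'}(c\circ\psi)$.

We write $Q=\,]0,1[^n$, with coordinates $\tau$. We use the composition estimate for Gevrey functions in the following form. Let $\Lambda\geq1$. Suppose that at some point $|\partial^\alpha g_i|\leq\Lambda^{|\alpha|}|\alpha|!^2$ for $\alpha\neq0$, and $|(\partial^\beta\Phi)\circ g|\leq M\Lambda^{|\beta|}|\beta|!^2$ for all $\beta$. Then at this point
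\begin{equation}\tag{G}
|\partial^\alpha(\Phi\circ g)|\leq M(c\Lambda^2)^{|\alpha|}|\alpha|!^2,
\end{equation}
where $c$ depends only on the numbers of variables. The case $M=\Lambda=1$ is classical. In general each term of the formula of Fa\`a di Bruno acquires a factor of at most $M\Lambda^{2|\alpha|}$.

\st{3.2 Lemma}
{\it Let $S$ be a gauge on $Q$. Every $g\in\ma R_S(\tau)$ is smooth, and there is $C$ with $|\partial^\alpha g|\leq S^{C(|\alpha|+1)}|\alpha|!^2$ for all $\alpha$.}

\pf
Use induction on the construction of $g$, applying (G) with $M$ and $\Lambda$ powers of $S$. The bounds for the outer function are clear for polynomials and in cases (a), (b) and (c). For (d), Cauchy's estimate on the circle of radius $x/2$ gives
$$|E^{(k)}(x)|\leq k!\,(2/x)^ke^{-2/(3x)}\leq3^kk!^2.\eqno\blacksquare$$

\subsection{Evaluation on Arrays}

From now on the input $\nu\in\IN_0^k$ of a $\TC$ function is written in binary. We put $\ell=\ell(\nu)=\lceil\log_2\sz\nu\rceil$ and $L=2^\ell$, so that $\sz\nu\leq L<2\sz\nu$. Graphs of $\IN_0$-valued $\TC$ functions are admissible by Theorem 2.3.

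\st{3.3 Definition}
A bounded array $a$ is {\bf strong} if the array $(\nu,j)\mapsto a(\nu)^j$ is admissible and $a(\nu)$ can be approximated in $\TC$ to precision $2^{-p}$, with $p$ in unary. An array is {\bf moderate} if it equals $L^Da$ for some $D\in\IN_0$ and some strong $a$.

\st{3.4 Lemma}
{\it (1) Strong arrays form an $\IA$-algebra closed under operation (a).

\noindent (2) If $m$ is an $\IN_0$-valued $\TC$ function, then $2^{-m}$ is strong.

\noindent (3) If $r$ is an integer-valued $\TC$ function with $|r|\leq CL$, then $r/L$ is strong.

\noindent (4) A bounded moderate array is strong.}

\pf
In each case approximability follows from (T1) and Proposition 2.1. We check that the powers are admissible.

(1): Constants and constant multiples are clear. Let $\Phi$ be a restricted function and write $\Phi^j=\sum_\alpha\phi(j,\alpha)X^\alpha$. The array $\phi$ has generating series $1/(1-Y\Phi)$, so it is admissible. It satisfies $|\phi(j,\alpha)|\leq C^j\rho^{-|\alpha|}$ for some $\rho>1$. For strong $a_i$ with $|a_i|\leq1$, the array
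$$\Phi(a_1,\ldots,a_k)^j=\sum_\alpha\phi(j,\alpha)\,a_1^{\alpha_1}\cdots a_k^{\alpha_k}$$
is therefore admissible by Lemma 1.5(2). After scaling this covers sums and products.

(2): For $j\geq1$ we have $2^{-mj}=\sum_{m',i}[m'=m(\nu)]\,[i=m'j]\,2^{-i}$. Here $m'\leq i$, so Lemma 1.5(2) applies.

(3): By Lemma 1.5 the series
$$H(U,V,U',V')=\sum_{B\geq1}\ \sum_{0\leq d\leq B}\ \sum_{m\geq0}B\,U^dV^BU'^{\,md}V'^{\,mB}$$
lies in $\cIA_4$. It converges for $|U|,|V|<1$, $|U'|<2$ and $|V'|<1/2$. Near the origin,
$$\int_0^1H(Ue^{tY},Ve^{-t},e^Y,e^{-1})\,dt=\sum_{B,d}U^dV^B\,\frac B{B-dY}.$$
By Lemma 1.2 the array $(d/B)^j$, extended by zero outside $d\leq B$, $B\geq1$, is admissible. Substitute $d=r+CL$ and $B=2CL$, and use (1).

(4): Let $a=L^Dc$ be bounded, with $c$ strong and $D\geq1$. Choose an integer-valued $\TC$ function $r$ with $|a-r/L|\leq1/L$. By (1)--(3) the array $b=c-L^{-D}r/L$ is strong. We have
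$$(a-r/L)^j=\sum_i[i=D\ell j]\,2^i\,b^j.$$
The summand is admissible. Where it is nonzero, it is bounded by $L^{-j}=2^{-i/D}$. By Lemma 1.5(2), $a-r/L$ is strong. Hence $a$ is strong.
\qed

\gap
Consequently the moderate arrays form an $\IA$-algebra of admissible arrays. It contains every polynomially bounded integer-valued $\TC$ function $m$, as one sees by expanding $m$ in base $L$. It also contains $2^m$ if $m\leq C\ell$.

For $Z\subset\IN_0^k$ let $\ma M(Z)$ be the algebra of functions $g:Z\to\IR$ such that
$$|g-a|\leq L^C2^{-|\nu|}\quad\text{on }Z$$
for some $C$ and some moderate array $a$. We say that $a$ {\bf represents} $g$. Finitely many points of $Z$ do not matter here. For every fixed $D$, such a $g$ can be approximated on $Z$ in $\TC$ with error $L^{-D}$.

\st{3.5 Proposition}
{\it The algebra $\ma M(Z)$ is $L$-stable.}

\pf
(a): Choose a rational $\rho>1$ such that $\Phi$ converges near $[-\rho,\rho]^k$. Let $a_i$ represent $g_i$. There is a $\TC$ set which contains all $\nu$ with $|a_i|\leq(1+\rho)/2$ and on which $|a_i|\leq\rho$. Multiplying $a_i$ by its indicator changes $a_i$ at only finitely many points of $Z$. Now $a_i$ is strong by Lemma 3.4(4). So $\Phi(a_1,\ldots,a_k)$ is strong. It represents $\Phi(g_1,\ldots,g_k)$ because $\Phi$ is Lipschitz.

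(b): From an approximation of $g$ we obtain an integer-valued $\TC$ function $m=O(\ell)$ with $|2^{-m}g-1|\leq1/2$ on $Z$. Then $\log g=m\log2+\log(2^{-m}g)$, and (a) applies to the last term.

(c): Similarly we obtain a polynomially bounded $\TC$ function $m\leq C\ell$ with $|g-m\log2|\leq1$ on $Z$. Apply (a) to $\exp g=2^m\exp(g-m\log2)$.

(d): Choose a $\TC$ indicator function $\chi$ which on $Z$ is $1$ if $g\geq1/L$ and $0$ if $g<1/(2L)$. Then $g_1=\chi g+1-\chi\geq1/(2L)$. By (b) and (c) we have $\chi\exp(-1/g_1)\in\ma M(Z)$. It differs from $E(g)$ by at most $e^{-L}\leq2^{-|\nu|}$.
\qed

\section{Preparation with Exponentiation}

\subsection{Logarithmic Scales}

Let $\IU$ be a sufficiently saturated elementary extension of $\IR_{\cIA,\exp}$. Let $v$ be the valuation whose ring consists of the finite elements, and write $a\asymp b$ for $v(a)=v(b)$. The letter $K$ denotes a small elementary substructure, and $K\langle y\rangle$ is the definable closure of $K$ and $y$. A subfield $F$ is {\bf closed} if it is definably closed in the language of $\IR_{\cIA}$. We write $F\{b\}$ for the closed field generated by $F$ and $b$. An element $b\neq0$ is {\bf new} over $F$ if $v(b)\notin v(F^\times)$.

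A closed field contains the exponentials of its finite elements, and the logarithms of its positive elements $u\asymp1$.

\st{4.1 Lemma}
{\it Let $b>0$ be new over the closed field $F$. Every positive element of $F\{b\}$ has the form $ab^qu$ with $a\in F_{>0}$, $q\in\IQ$ and $u\asymp1$. Here $u$ is obtained by ring operations and restricted functions from finite elements $a'b^{q'}$ with $a'\in F$, $q'\in\IQ$.}

\pf
Apply (K4), with $a,\theta,c_i\in F$. Since $v(b)\neq v(\theta)$, we have $|b-\theta|=\mathfrak m(1+\varepsilon)$ with $\varepsilon$ infinitesimal, where $(\mathfrak m,\varepsilon)$ is $(b,-\theta/b)$ or $(|\theta|,-b/\theta)$. Rational powers of $1+\varepsilon$ are restricted functions of $2\varepsilon$.
\qed

\gap
Let $y\notin K$. A {\bf scale} for $y$ over $K$ is a sequence
$$y_0=y-\theta_0,\qquad y_{i+1}=\log|y_i|-\theta_{i+1}\qquad(\theta_i\in K)$$
all of whose members are new over $K$. A scale need not exist, but we can enlarge $K$ harmlessly so that it does. Call $K'\succeq K$ {\bf conservative} if every formula over $K\langle y\rangle$ which is satisfied by a tuple from $K'$ is satisfied by a tuple from $K$. In other words, the type of $y$ over $K'$ is an heir of its type over $K$.

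\st{4.2 Lemma}
{\it There is a conservative extension of $K$ over which $y$ has a scale.}

\pf
{\bf Claim:} For $z\in K\langle y\rangle\setminus K$ there are a conservative extension $K'$ and $\theta\in K'$ such that $z-\theta$ is new over $K'$.

\vspace{0.1cm}\noindent
{\bf Proof of the claim:} We use the following observation. If $a,c$ lie in a subfield and $z-a\asymp c\neq0$, then for any rationals $r<r'$ some element of $a+\IQ c$ lies strictly between $a+r(z-a)$ and $a+r'(z-a)$.

Assume that no $z-a$ with $a\in K$ is new over $K$. By the observation, $A=\{a\in K\mid a<z\}$ is nonempty and has no maximum. Moreover, for each $b\in K$ with $b>z$ there is $a\in A$ with $a>2z-b$. An ultrafilter on $A$ containing all final segments defines a type over $K\langle y\rangle$. Let $\theta$ realize it. Then $K'=K\langle\theta\rangle$ is conservative and $A<\theta<z$. The whole interval $[\theta,2z-\theta]$ realizes the cut of $z$ over $K$.

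Suppose that $z-\theta$ is not new over $K'$. By the observation there is a $K$-definable function $h$ with $z<h(\theta)<2z-\theta$. By o-minimality there is a $K$-definable interval $I$ containing $z$ on which $h$ is monotone and $h(t)>t$. By the choice of $\theta$ there is $a\in A\cap I$ with $h(a)>z$. Since $h(a)\in K$, we get $h(a)>h(\theta)$. So $h$ is nonincreasing on $I$. But then $h(h(\theta))\leq h(\theta)$, which contradicts $h(t)>t$.
\hfill$\blacksquare_{\mathrm{Claim}}$

\vspace{0.2cm}
Apply the claim to $y$, then to $\log|y_0|$ over the new base, and so on. Conservativity is transitive and passes to the union of this chain. It preserves newness, since $c<|y_i|<nc$ is a formula in $c$ for each $n\in\IN$.
\qed

\gap
Definition 3.1 makes sense for elements of $\IU$ in place of functions, with an element $s\geq2$ as gauge.

\st{4.3 Lemma}
{\it Let $(y_i)$ be a scale for $y$ over $K$.

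\noindent (1) We have $K\langle y\rangle=K\{\ma B\}$ for a set $\ma B$ of positive elements which contains all $|y_i|$ and whose values are $\IQ$-linearly independent over $v(K^\times)$.

\noindent (2) Let $y$ be finite. Then $s=-\log|y_0|$ is positive infinite, and all finite elements of $K\langle y\rangle$ lie in $R=\ma R_s(s,K\cap[-1,1])$.}

\pf
(1): Each $y_{i+1}$ is infinite, for otherwise $y_i\asymp\exp\theta_{i+1}$. Since $v(y_{i+1})\neq v(\theta_{i+1})$, both $y_{i+1}$ and $\theta_{i+1}$ are $O(|\log|y_i||)$. In particular $y_{i+1}=o(y_i)$ for $i\geq1$. Suppose that $c\prod_{i\geq j}|y_i|^{q_i}\asymp1$ for a finite product with $c\in K_{>0}$ and $q_j\neq0$. Taking logarithms shows that $y_{j+1}$ is not new. Hence the $v(y_i)$ are independent over $v(K^\times)$.

Let $F_0=K\{y_0,y_1,\ldots\}$. By Lemma 4.1 its positive elements are of the form $\mathfrak mu$, with a monomial $\mathfrak m=c\prod|y_i|^{q_i}$ and $u\asymp1$. So $F_0$ is closed under $\log$.

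Let $F\subset K\langle y\rangle$ be a closed field which contains $F_0$ and is closed under $\log$. Suppose $g\in F$ and $b=\exp g\notin F$. Then $b$ is new over $F$, since $b\asymp a\in F_{>0}$ would give $b=a\exp(g-\log a)\in F$. By Lemma 4.1, $F\{b\}$ is again closed under $\log$. Continue transfinitely from $F_0$, taking unions at limits, until the field is closed under $\exp$. By (K3) it is then $K\langle y\rangle$.

\vspace{0.2cm}
(2): Since $v(y_0)\neq v(\theta_0)$, we have $y_0=O(y)$. Being finite and new, $y_0$ is infinitesimal. By inversion, $R$ contains every $c\in K$ with $|c|\leq s^C$. Induction now shows that $\log|y_i|$, $\theta_{i+1}$ and $y_{i+1}$ lie in $R$ and are $O(s)$, for all $i\geq0$.

Let $\mathfrak m=c\prod|y_i|^{q_i}$ be finite, with $c>0$. Then $\log\mathfrak m=\log c+h$ with $h\in R$ and $h=O(s)$. If $|\log c|\leq s^2$, then $\mathfrak m\in R$ by operation (c). Otherwise $\log c<-s^2$. In this case $\varepsilon=-1/\log c$ lies in $K\cap\,]0,s^{-2}[$, and
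$$\mathfrak m=E\big(\varepsilon/(1-\varepsilon h)\big)\in R.$$
By Lemma 4.1 and induction on $r$, each positive element of $K\{y_0,\ldots,y_r\}$ is a monomial times some $u\in R$ with $u\asymp1$. So $R$ contains the finite elements of $F_0$.

Consider a step from $F$ to $F\{b\}$ as in (1), where $R$ contains the finite elements of $F$. A finite element $ab^q$ with $a>0$ and $q\neq0$ is infinitesimal. Thus $h=\log a+qg\in F$ is negative infinite, and $ab^q=E(-1/h)\in R$. By Lemma 4.1, $R$ contains all finite elements of $F\{b\}$. Transfinite induction finishes the proof.
\qed

\subsection{Preparation and Parametrization}

We call a subset of $\IR^{n-1}\times\IR$ {\bf thin} if its fibres over $\IR^{n-1}$ are finite.

\st{4.4 Theorem {\rm (Preparation)}}
{\it (1) Let $f_1,\ldots,f_k$ be bounded definable functions of $(x,y)\in Q$, with $y$ a single variable. Up to a thin definable set, $Q$ is a finite union of definable sets on each of which
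$$s:=-\log|y-\theta(x)|\geq2\qquad\text{and}\qquad f_1,\ldots,f_k\in\ma R_s\big(s,c(x)\big).$$
Here $\theta$ is definable and $c$ is a finite tuple of definable functions with values in $[-1,1]$.

\noindent (2) Let $f:\IR^{n-1}\times\IR\to\IR$ be definable. Up to a thin definable set, $\{f>0\}$ is a finite union of definable sets on each of which $f/2\leq\partial G/\partial y\leq2f$ for some definable $G$.}

\pf
By compactness it suffices to put each point $(x,y)\in\IU^n$ of the set in question into a thin definable set or into a definable set of the required kind. Let $K$ be the definable closure of $x$. If $y\in K$, the point lies on a definable graph. Otherwise let $K'$ be a conservative extension with a scale $(y_i)$.

\vspace{0.2cm}
(1): By Lemma 4.3(2) the values $f_j(x,y)$ are obtained from $s=-\log|y-\theta|$ and a tuple $c$ by finitely many operations of Definition 3.1, where $\theta$ and $c$ lie in $K'$. Fix these operations and the exponents $C$ in their side conditions. A single formula in $(x,y,\theta,c)$ says that $s\geq2$, that $|c_i|\leq1$, that all side conditions hold and that the results are the $f_j(x,y)$. By conservativity it holds for some $\theta,c$ in $K$. These are values of definable functions at $x$. Substituting these functions into the formula gives the required set.

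\vspace{0.2cm}
(2): The field $K'\langle y\rangle$ carries the derivation $h(y)\mapsto h'(y)$, for $K'$-definable $h$. Write $f$ for $f(x,y)$. By Lemma 4.3(1), $f'/f$ lies in a field $F=K'\{\ma B_0\}$ with $\ma B_0\subset\ma B$ finite. Enlarge $\ma B_0$ so that it contains $|y_i|$ exactly for $i\leq r$. By Lemma 4.1, $z=y_{r+1}$ is new over $F$.

We have $y_i'/y_i=y_{i+1}'=1/(y_0\cdots y_i)$. So $g=fy_0\cdots y_r$ satisfies $f=gz'$ and $g'/g\in F$. Define $\delta h=zh'/z'$. Then $\eta=\delta g/g$ lies in $zF$, so it is infinitesimal or infinite. In either case $u=1/(1+\eta)$ is finite. For $G=gzu$ we compute $\delta G=gz(1+\delta u)$, that is,
$$G'=f\,(1+\delta u).$$
We claim that $\delta u$ is infinitesimal. Write $u=h(z)$ with $h$ definable over $K'$, so that $\delta u=zh'(z)$. Suppose $|zh'(z)|\geq1/C$ and $|h(z)|\leq C$. As $z$ is new, for $M\in\IN$ all points between $z$ and $Mz$ have the same type over $K'$. The mean value theorem in the variable $\log|z|$ gives $2C\geq(\log M)/C$ for all $M$, which is absurd.

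Hence $f/2\leq G'\leq2f$ at $y$. By conservativity the parameters defining $G$ may be replaced by parameters from $K$, and we conclude as in (1).
\qed

\st{4.5 Corollary}
{\it Let $f:\IR^n\to\IR$ be definable and integrable. There are finitely many definable maps $\psi:Q\to\IR^n$, each with a bounded definable function $h$ on $Q$, such that $\int fu=\sum\int_Qh\cdot(u\circ\psi)$ for every bounded Borel function $u$.}

\pf
We use induction on $n$, the case $n=0$ being trivial. By Theorem 4.4(2) and cell decomposition, we may assume that $f$ is positive on a cell $\{\alpha(x)<y<\beta(x)\}$ and zero elsewhere, and that $G$ is $C^1$ in $y$ on this cell. The function $\rho(x)=G(x,\beta(x)-)-G(x,\alpha(x)+)$ is at most $2\int f(x,y)\,dy$. So it is finite almost everywhere and integrable. The substitution $t=(G(x,y)-G(x,\alpha(x)+))/\rho(x)$, with inverse $y=Y(x,t)$, gives
$$\int fu=\int\rho(x)\int_0^1\Big(\frac{f\,u}{\partial G/\partial y}\Big)\big(x,Y(x,t)\big)\,dt\,dx.$$
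The quotient $f/(\partial G/\partial y)$ is bounded. Set $\rho$, $Y$ and this quotient equal to zero where $\rho$ is infinite or undefined, and apply the inductive hypothesis to $\rho$.
\qed

\gap
A gauge $S$ on $Q$ is {\bf triangular} if $S=S_n$, where $S_i=2+s_1+\ldots+s_i$ for functions $s_i\geq2$ with $1/s_i\in\ma R_{S_{i-1}}(\tau)$. Then the $s_i$ and $S$ belong to $\ma R_S(\tau)$.

\st{4.6 Corollary {\rm (Parametrization)}}
{\it Let bounded definable functions $f_1,\ldots,f_k$ on $Q$ and a finite definable partition of $Q$ be given. There are finitely many triples $(\phi,S,\Psi)$ with the following properties. The map $\phi:Q\to Q$ is definable and has its image in one piece of the partition. The gauge $S$ is triangular, and $\Psi$ and all $f_j\circ\phi$ lie in $\ma R_S(\tau)$. For every bounded Borel function $u$,
$$\int_Qu=\sum\int_Q(u\circ\phi)\,e^{-S}\,\Psi\,d\tau.$$}

\pf
For $n=0$ the $f_j$ lie in $\IA$ by (K3), and we take $S=2$ and $\Psi=e^2$. Let $n\geq1$. Choose a cell decomposition compatible with the partition, with the sets of Theorem 4.4(1) and with the signs of the functions $y-\theta(x)$. Discard the thin cells. Each remaining cell is given over its base by
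$$y=\theta(x)\pm e^{-s},\qquad\alpha(x)<1/s<\beta(x),$$
with definable $0\leq\alpha<\beta\leq1/2$. Apply the inductive hypothesis to the partition by the bases and to all the functions $\alpha,\beta,c$, extended by zero. For each cell and each resulting triple $(\phi',S',\Psi')$ mapping into its base, define
$$1/s_n=(1-\tau_n)\,\alpha\circ\phi'+\tau_n\,\beta\circ\phi',\qquad S=S'+s_n,$$
$$\phi=(\phi',\ \theta\circ\phi'\pm e^{-s_n}),\qquad\Psi=\Psi'\,s_n^2\cdot(\beta-\alpha)\circ\phi'.$$
Then $S$ is triangular, $\Psi\in\ma R_S(\tau)$, and $f_j\circ\phi\in\ma R_S(s_n,c\circ\phi')\subset\ma R_S(\tau)$. The formula follows from Fubini's theorem and substitution in the last variable.
\qed

\section{Exponential Integrated Algebraic Numbers}

\st{5.1 Theorem {\rm (Moments)}}
{\it Let $f:\IR^n\to\IR$ be definable and integrable, and let $g:\IR^n\to[1/2,1]^m$ be definable. Then the array
$$\mu(j)=\int f\,g_1^{j_1}\cdots g_m^{j_m}\qquad(j\in\IN_0^m)$$
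is admissible.}

\pf
The case $n=0$ is clear. By Corollaries 4.5 and 4.6 we may assume that
$$\mu(j)=\int_QJ_j\,d\tau,\qquad J_j=\Psi\exp\Big(-S+\sum_hj_h\log g_h\Big),$$
where $S$ is triangular, $\Psi,g_h\in\ma R_S(\tau)$ and $1/2\leq g_h\leq1$. Throughout, $N$ is an integer with $N\geq N_j:=|j|+n+2$. Constants do not depend on $j$ or $N$.

\vspace{0.3cm}\noindent
{\bf Step 1: Quadrature}

\vspace{0.1cm}\noindent
The function $\kappa(t)=E(t)/(E(t)+E(1-t))$ is an increasing bijection of $]0,1[$. It lies in $\ma R_2(t)$, and all its derivatives of positive order tend to zero at the endpoints. Put
$$I_j(t)=J_j\big(\kappa(t_1),\ldots,\kappa(t_n)\big)\,\kappa'(t_1)\cdots\kappa'(t_n),$$
so that $\mu(j)=\int_QI_j\,dt$. The exponent in $J_j$ is at most $-S$. Lemma 3.2 and (G) therefore give
\begin{equation}\tag{$*$}
|\partial^\alpha I_j|\leq e^{-S}(NS)^{C(|\alpha|+1)}|\alpha|!^2,
\end{equation}
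where $S$ is evaluated at $\tau_i=\kappa(t_i)$. The same bound holds for $J_j$. Since $e^{-S}S^r\leq r^r$, every derivative of $J_j$ is bounded on $Q$. Hence all derivatives of $I_j$ tend to zero at the boundary, and $I_j$ extends to a smooth $\IZ^n$-periodic function.

By $(*)$ there is $A\in\IN$ such that the derivatives of $I_j$ of order $N$ are bounded by $N^{AN}$. Its Fourier coefficient at $k\neq0$ is thus at most $N^{AN}\|k\|_\infty^{-N}$. Let $d=A+1$ and $M=N^d$. Summing the Fourier coefficients over $M\IZ^n\setminus\{0\}$ yields
\begin{equation}\tag{$**$}
\Big|\mu(j)-M^{-n}\sum_{p\in\{1,\ldots,M-1\}^n}I_j(p/M)\Big|\leq N^{-N}\sum_{k\neq0}\|k\|_\infty^{-N}\leq C\,2^{-N}.
\end{equation}

\vspace{0.2cm}\noindent
{\bf Step 2: Evaluation at the Nodes}

\vspace{0.1cm}\noindent
Let $\nu$ be the tuple consisting of $j$, $N$ and the $nd$ digits of $p$ in base $N$. These tuples form a $\TC$ set $Z_0$, on which $N\leq|\nu|\leq CN$. By Proposition 3.5 the functions $M^{-1}$, $t_i=p_i/M$, $\tau_i=\kappa(t_i)$ and $\kappa'(t_i)$ lie in $\ma M(Z_0)$. Here we use that $t_i$ and $1-t_i$ are at least $1/M$.

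We construct $\TC$ sets $Z_0\supset Z_1\supset\ldots\supset Z_n$ with $S_i=O(N)$ on $Z_i$. Suppose $Z_{i-1}$ is given. By Proposition 3.5, evaluation at the nodes maps $\ma R_{S_{i-1}}(\tau)$ into $\ma M(Z_{i-1})$. In particular $1/s_i$ can be approximated there in $\TC$ with error $1/(8N)$. So there is a $\TC$ set $Z_i\subset Z_{i-1}$ which contains all points of $Z_{i-1}$ with $s_i\leq N$ and on which $s_i\leq2N$.

On $Z_n$ we have $S=O(N)$. By Proposition 3.5 again, $M^{-n}I_j(p/M)$ lies in $\ma M(Z_n)$. Let $a$ be a moderate array representing it. On $Z_0\setminus Z_n$ we have $S>N$, and so $|I_j(p/M)|\leq N^C2^{-N}$ by $(*)$.

\vspace{0.3cm}\noindent
{\bf Step 3: Passage to the Limit}

\vspace{0.1cm}\noindent
Sum the admissible array $a(\nu)\,[\nu\in Z_n]$ over the digits of $p$, which are less than $N$. By Lemma 1.5(2) this gives an admissible array $b(j,N)$. There are at most $N^{nd}$ nodes. So Step 2 and $(**)$ give
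$$|b(j,N)-\mu(j)|\leq N^C2^{-N}\qquad(N\geq N_j).$$
Therefore
$$\mu(j)=b(j,N_j)+\sum_N[N\geq N_j]\,\big(b(j,N+1)-b(j,N)\big).$$
The summand is admissible and is $O(2^{-N/2})$. By Lemma 1.5(2), $\mu$ is admissible.
\qed

\st{5.2 Proof of Theorem A}
(1): This is the case $m=0$ of Theorem 5.1, the inclusion $\IA\subset\IA_{\exp}$ being clear.

\vspace{0.2cm}
(2): We may assume that the open set is a box. Then $F$ extends holomorphically to a connected neighbourhood of it. By Lemma 1.2(1) it suffices to show that $F$ is integrated algebraic near one point.

Take a cell decomposition on whose cells $f$ is continuous. Over an open cell of $\IR^m$ only the open cells contribute to $\int|f(x,y)|\,dy$. By Fatou's lemma this function of $x$ is lower semicontinuous there. By Baire's theorem it is bounded on some closed rational box inside the given one. After a rational affine change of coordinates this box is $B=[1/2,1]^m$.

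By Theorem 5.1 the moments $\int_BF(x)x^j\,dx$ form an admissible array. Expanding at infinity, we see that
$$T(z)=\int_B\frac{F(x)\,dx}{(z_1-x_1)\cdots(z_m-x_m)}$$
is integrated algebraic on $(\IC\setminus[1/2,1])^m$. For $\epsilon\in\{\pm1\}^m$ let $T_\epsilon$ be its restriction to the product of the half-planes $\epsilon_h\,\mathrm{Im}\,z_h>0$. Since $F$ is analytic near $B$, we can push each path of integration slightly into the opposite half-plane. This continues $T_\epsilon$ holomorphically to a neighbourhood of the centre of $B$, and the continuation is integrated algebraic. By Cauchy's formula, near the centre we have
$$\sum_\epsilon\epsilon_1\cdots\epsilon_m\,T_\epsilon=(-2\pi i)^mF.\eqno\blacksquare$$

\st{5.3 Corollary}
{\it The Gamma function and the Riemann zeta function are integrated algebraic. The Euler constant, the Stieltjes constants, and the real and imaginary parts of all zeros of $\zeta$ belong to $\IA$.}

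\pf
For $x>1$ the functions $\Gamma(x)$ and $\Gamma(x)\zeta(x)$ are the integrals over $t>0$ of the definable functions $t^{x-1}e^{-t}$ and $t^{x-1}/(e^t-1)$. So Theorem A(2) applies. Up to rational factors, the named constants are Taylor coefficients of $(z-1)\zeta(z)$ at $1$. A zero of $\zeta$ is a simple zero of some $\zeta^{(k)}$. It is thus the value at $0$ of a local inverse of $\zeta^{(k)}$, and lies in $\IA(i)$ by Lemma 1.2.
\qed

\st{5.4 Comment}
(1) We have not shown that some integrated algebraic number fails to be a period. Periods can be enumerated as differences of volumes of bounded semialgebraic sets over $\IQ$ (see [24]), with computable ring operations. So Theorem B(2) gives an alternative: either $\IA$ contains a non-period, or equality of periods is undecidable.

\vspace{0.2cm}\noindent
(2) Theorem A concerns values and analytic germs of integrals. It does not assert that the parameterized integrals of $\IR_{\cIA,\exp}$ are globally definable in an o-minimal structure, and the proof does not need this.

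\vspace{1cm}\noindent
{\bf References}

{\footnotesize
\begin{itemize}
\item[(1)] E. Allender, N. Balaji, S. Datta, R. Pratap: On the complexity of algebraic numbers, and the bit-complexity of straight-line programs. {\it Computability} {\bf 12} (2023); ECCC TR22-053.
\item[(2)] D. A. M. Barrington, N. Immerman, H. Straubing: On uniformity within $\mathrm{NC}^1$. {\it J. Comput. System Sci.} {\bf 41} (1990), 274--306.
\item[(3)] F. Behrend: On sets of integers which contain no three terms in arithmetical progression. {\it Proc. Nat. Acad. Sci. USA} {\bf 32} (1946), 331--332.
\item[(4)] P. Buser, B. Scarpellini: Undecidable propositions by ODE's. {\it Ann. Acad. Sci. Fenn. Math.} {\bf 32} (2007), 317--340.
\item[(5)] J. Commelin, P. Habegger, A. Huber: Exponential periods and o-minimality. arXiv:2007.08280.
\item[(6)] L. van den Dries: Tame Topology and O-minimal Structures. Cambridge University Press, 1998.
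\item[(7)] L. van den Dries, A. Macintyre, D. Marker: The elementary theory of restricted analytic fields with exponentiation. {\it Ann. of Math.} {\bf 140} (1994), 183--205.
\item[(8)] L. van den Dries, P. Speissegger: O-minimal preparation theorems. Model Theory and Applications, Quad. Mat. {\bf 11} (2002), 87--116.
\item[(9)] P. H\'ajek, P. Pudl\'ak: Metamathematics of First-Order Arithmetic. Springer, 1993.
\item[(10)] W. Hesse, E. Allender, D. A. M. Barrington: Uniform constant-depth threshold circuits for division and iterated multiplication. {\it J. Comput. System Sci.} {\bf 65} (2002), 695--716.
\item[(11)] M. Iri, S. Moriguti, Y. Takasawa: On a certain quadrature formula. {\it J. Comput. Appl. Math.} {\bf 17} (1987), 3--20.
\item[(12)] E. Je\v r\'abek: Root finding with threshold circuits. {\it Theoret. Comput. Sci.} {\bf 462} (2012), 59--69.
\item[(13)] T. Kaiser: Periods, power series, and integrated algebraic numbers. arXiv:2211.01269.
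\item[(14)] M. Kontsevich, D. Zagier: Periods. Mathematics Unlimited -- 2001 and Beyond, 771--808, Springer, 2001.
\item[(15)] P. Lairez, M. Mezzarobba, M. Safey El Din: Computing the volume of compact semi-algebraic sets. Proceedings of ISSAC 2019, 259--266.
\item[(16)] J.-M. Lion, J.-P. Rolin: Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles. {\it Ann. Inst. Fourier} {\bf 47} (1997), 859--884.
\item[(17)] Yu. Matiyasevich: Hilbert's Tenth Problem. MIT Press, 1993.
\item[(18)] A. Opris: On preparation theorems for $\IR_{\mathrm{an},\exp}$-definable functions. arXiv:2112.08161.
\item[(19)] J. Pila: Mild parameterization and the rational points of a Pfaff curve. {\it Comment. Math. Univ. St. Pauli} {\bf 55} (2006), 1--8.
\item[(20)] D. Richardson: Some undecidable problems involving elementary functions of a real variable. {\it J. Symbolic Logic} {\bf 33} (1968), 514--520.
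\item[(21)] M. Rosenlicht: The rank of a Hardy field. {\it Trans. Amer. Math. Soc.} {\bf 280} (1983), 659--671.
\item[(22)] K. Tent, M. Ziegler: Computable functions of reals. {\it M\"unster J. Math.} {\bf 3} (2010), 43--66.
\item[(23)] S. Van Hille: Mild parametrizations of power-subanalytic sets. arXiv:2105.04918.
\item[(24)] M. Yoshinaga: Periods and elementary real numbers. arXiv:0805.0349.
\item[(25)] D. Zagier: Periods of modular forms and Jacobi theta functions. {\it Invent. Math.} {\bf 104} (1991), 449--465.
\end{itemize}}

\end{document}
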